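\documentclass[reqno,11pt]{article}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\ir}{\mathrm{i}}
\newcommand{\er}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\intch}{\int_{\mathrm{ch}}}

\begin{document}
\title{P\'olya's inequality for Aharonov--Bohm and variable magnetic fields on convex and simply connected domains}
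\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Dirichlet magnetic Laplacian with an arbitrary magnetic field of one sign and total flux $\Phi$. Aharonov--Bohm poles are allowed. On every simply connected planar domain, the eigenvalue counting function exceeds its Weyl term $W$ by at most $C\Phi\log^2(2+W)$. On every convex domain, P\'olya's inequality itself holds for all eigenvalues if $\Phi$ is below an absolute constant, and for all indices $n\ge C(1+\Phi^2\log^4(2+\Phi))$ in general. Both the remainder and the threshold are optimal up to logarithms. We also show that the Neumann analogue of P\'olya's inequality can fail with a single pole. These results address a question of Filonov, Levitin, Polterovich, and Sher.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Let $\Omega\subset\R^2$ be a bounded domain of area $|\Omega|$. We are concerned with the magnetic Schr\"odinger operator $(-\ir\nabla-\bA)^2$ in $\Omega$. Call a real vector potential $\bA$ \emph{admissible} if
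\[
\bA\in L^1_{\mathrm{loc}}(\Omega)\cap L^2_{\mathrm{loc}}(\Omega\setminus Z)
\]
for some finite set $Z$, and if the magnetic field $B=\operatorname{curl}\bA$ is a finite non-negative measure on $\Omega$. Non-positive fields reduce to this case by complex conjugation. The \emph{flux} of $\bA$ is the scale-invariant quantity
\[
\Phi:=\frac{B(\Omega)}{2\pi}.
\]
The basic singular example is the Aharonov--Bohm potential
\[
\alpha\bA_p(x)=\frac{\alpha}{|x-p|^2}\,(p_2-x_2,\;x_1-p_1)
\]
with a pole $p\in\Omega$. By gauge invariance and conjugation one may take $\alpha\in[0,\frac12]$, and then $\Phi=\alpha$. Finite sums of such potentials are admissible, and so are their sums with smooth potentials of non-negative fields.

The Dirichlet operator is defined by closing the form $\int_\Omega|(-\ir\nabla-\bA)u|^2$ on $C_0^\infty(\Omega\setminus Z)$. We write $\lambda_1(\Omega,\bA)\le\lambda_2(\Omega,\bA)\le\dots$ for its eigenvalues, and set
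\[
\cN_\Omega(\lambda;\bA):=\#\{n:\lambda_n(\Omega,\bA)\le\lambda^2\},\qquad
W=W_\Omega(\lambda):=\frac{|\Omega|\lambda^2}{4\pi}.
\]
By \emph{P\'olya's inequality} for the index $n$ we mean
\begin{equation}\label{eq:polya}
\lambda_n(\Omega,\bA)>\frac{4\pi n}{|\Omega|}.
\end{equation}
It holds for all $n$ exactly when $\cN_\Omega(\lambda;\bA)<W$ for all $\lambda>0$.

For $\bA=0$, P\'olya conjectured \eqref{eq:polya} and proved its non-strict form for tiling domains \cite{Pol}. The disk was settled in \cite{FLPS1}. Recently Tang and Wang \cite[Theorem 1.1]{TW1} proved \eqref{eq:polya} with $\bA=0$ for every $n$ and every bounded simply connected planar domain; for the Neumann counterpart see \cite{TW2}.

Much less is known with a magnetic field. A strong constant field violates \eqref{eq:polya}, as shown by Frank, Loss, and Weidl \cite{FLW}; see \cite{Baur} for exact counts in the disk. Frank and Hansson \cite{FH} found numerical evidence for \eqref{eq:polya} with one Aharonov--Bohm pole. Filonov, Levitin, Polterovich, and Sher \cite{FLPS2} proved it, together with a Neumann analogue, for the disk with the pole at the centre, and Li \cite{Li} proved it for circular annuli. Both proofs rely on separation of variables. In \cite[Remark 1.5]{FLPS2} it is asked whether the Dirichlet and Neumann inequalities persist for other domains and other positions of the pole.

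We first show that on a simply connected domain the failure of P\'olya's inequality is controlled by the flux, however the field is distributed. Throughout, $c$ and $C$ denote positive absolute constants which may change from line to line.

\begin{theorem}\label{thm:sc}
Let $\Omega$ be a bounded simply connected domain and let $\bA$ be admissible. Then for all $\lambda>0$,
\begin{equation}\label{eq:sc}
\cN_\Omega(\lambda;\bA)\le W+C\,\Phi\log^2(2+W).
\end{equation}
\end{theorem}

The proof is given in \S\ref{sec:sc}.

\begin{remark}
For $\Phi=0$ we recover the non-strict form of the theorem of \cite{TW1}. The remainder in \eqref{eq:sc} cannot be replaced by $o(\Phi)$ as $\Phi\to\infty$. Indeed, for a strong constant field and $\lambda^2$ slightly above the lowest Landau level, the counting function is close to $\Phi$ while $W$ is close to $\Phi/2$, see \cite{FLW}.
\end{remark}

For convex domains we also obtain a negative boundary term, which removes the remainder and gives P\'olya's inequality itself. We write $|\partial\Omega|$ for the perimeter.

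\begin{theorem}\label{thm:convex}
Let $\Omega$ be a bounded convex domain and let $\bA$ be admissible. Then for all $\lambda\ge\sqrt{\lambda_1(\Omega,\bA)}$,
\begin{equation}\label{eq:twoterm}
\cN_\Omega(\lambda;\bA)\le W-c\,|\partial\Omega|\lambda+C+C\,\Phi\log^2(2+W).
\end{equation}
Moreover, P\'olya's inequality \eqref{eq:polya} holds
\begin{enumerate}
\item[(i)] for all $n\in\mathbb N$ if $\Phi\le\Phi_0$, where $\Phi_0>0$ is an absolute constant;
\item[(ii)] for any $\Phi$, whenever $\displaystyle n\,\frac{|\partial\Omega|^2}{|\Omega|}\ge C\left(1+\Phi^2\log^4(2+\Phi)\right)$.
\end{enumerate}
\end{theorem}

This is proved in \S\ref{sec:convex}. Since $|\partial\Omega|^2\ge4\pi|\Omega|$, the threshold for $n$ in (ii) can be taken independent of the domain. For one Aharonov--Bohm pole, placed anywhere in a convex domain, \eqref{eq:polya} therefore holds for all $n$ if $\alpha\le\Phi_0$. It holds for all $\alpha$ and all $n$ if the isoperimetric ratio is large enough, and for all $\alpha$ and all convex domains once $n$ exceeds an absolute constant.

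Our last theorem shows that the exponent of $\Phi$ in (ii) is sharp, and gives a negative answer to the Neumann part of the question in \cite{FLPS2}. Let $\lambda^{\mathrm N}_1\le\lambda^{\mathrm N}_2\le\dots$ denote the magnetic Neumann eigenvalues. The inequality proved in \cite{FLPS2} for the disk is $\lambda^{\mathrm N}_{n+1}<4\pi n/|\Omega|$, $n\in\mathbb N$.

\begin{theorem}\label{thm:neg}
\begin{enumerate}
\item[(i)] Let $\bA$ generate a constant field of sufficiently large flux $\Phi$ in the unit disk $\mathbb D$. Then $\lambda_n(\mathbb D,\bA)<4n$ for some $n\ge c\,\Phi^2/\log^2\Phi$.
\item[(ii)] For $n=1$ and for $n=2$ there are a bounded simply connected Lipschitz domain $\Omega$ and a point $p\in\Omega$ such that $\lambda^{\mathrm N}_{n+1}\left(\Omega,\frac12\bA_p\right)>4\pi n/|\Omega|$.
\end{enumerate}
\end{theorem}

We prove it in \S\ref{sec:neg}.

\begin{remark}
The Dirichlet part of the question in \cite{FLPS2} is not completely settled here. We do not compute $\Phi_0$. For $\Phi_0<\alpha\le\frac12$, Theorem \ref{thm:convex} leaves open finitely many indices on a compact family of convex shapes. For non-convex domains we obtain only \eqref{eq:sc}. The assumption that the field has one sign is used in the proofs, and we do not know whether it can be dropped.
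\end{remark}

\section{Proof of Theorem \ref{thm:sc}}\label{sec:sc}

We cut the domain into vertical chords and attach to each chord a vector in an auxiliary Hilbert space. This turns the magnetic form into a one-dimensional form, whose index is bounded by a trace.

The idea of obtaining the Weyl term as the total phase of a unitary evolution along the boundary is due to Tang and Wang \cite{TW1}. The operators $\eta$ and $T(0)$ below are, up to sign and unitary equivalence, the real and imaginary parts of the unilateral shift used there. Their argument starts from the constant-coefficient Helmholtz equation. We work instead with an inequality between quadratic forms on a single chord, and insert the field into it by means of projections of low rank.

Inner products are linear in the first argument, $x\otimes x:=\langle\cdot,x\rangle x$, and $\|\cdot\|_1$ is the trace norm. For a bounded operator $P\ge0$ on a separable Hilbert space $\cH$ put
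\[
|x|_P^2:=\sup_{z\in\cH}\bigl(2\Re\langle x,z\rangle-\langle Pz,z\rangle\bigr).
\]
This equals $|P^{-1/2}x|^2$ on the range of $P^{1/2}$ and $+\infty$ elsewhere. It is non-increasing in $P$, and
\begin{align}
|x_1+x_2|^2_{P_1+P_2}&\le|x_1|^2_{P_1}+|x_2|^2_{P_2},\label{eq:subadd}\\
|x\pm\ir Pv|_P^2&=|x|_P^2\pm2\Im\langle x,v\rangle+\langle Pv,v\rangle.\label{eq:square}
\end{align}

Our counting tool is a version of the classical matrix Pr\"ufer transformation, cf.\ \cite{Reid}.

\begin{lemma}\label{lem:prufer}
Let $P(t)\ge0$ and $\Gamma(t)$, $0<t<\tau$, be measurable families of operators on $\cH$ with $\tr P$, $\|\Gamma\|$ and $\|\Gamma+\Gamma^*\|_1$ bounded. Suppose that
\begin{equation}\label{eq:negative}
\int_0^\tau\left(|\dot v-\Gamma v|_P^2-\langle Pv,v\rangle\right)\dr t<0
\end{equation}
for all non-zero $v$ in an $N$-dimensional space $\mathcal V\subset H^1_0((0,\tau);\cH)$. Then
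\[
N\le\frac1\pi\int_0^\tau\tr P\,\dr t+\frac1{2\pi}\int_0^\tau\|\Gamma+\Gamma^*\|_1\,\dr t.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:prufer}]
Assume first that $\dim\cH<\infty$ and that $P$ is uniformly positive. After mollification we may take $P$ and $\Gamma$ smooth. Solve
\[
\dot X=\Gamma X+PY,\qquad\dot Y=-PX-\Gamma^*Y,\qquad X(0)=0,\quad Y(0)=I.
\]
By the Morse index theorem \cite{Reid}, the index of the form \eqref{eq:negative} is $\sum_{0<t<\tau}\dim\ker X(t)$. Since $X^*Y=Y^*X$ and $\ker X\cap\ker Y=\{0\}$, the matrix $U=(Y+\ir X)(Y-\ir X)^{-1}$ is well defined and unitary. Also $U(0)=I$ and $\dim\ker(U-I)=\dim\ker X$. With $U_+=(U+I)/2$ and $U_-=(U-I)/(2\ir)$, differentiation gives
\[
-\ir U^*\dot U=2\left(U_+^*PU_++U_-^*PU_-+U_+^*\Gamma U_-+U_-^*\Gamma^*U_+\right).
\]
The compression of this matrix to $\ker(U-I)$ is that of $2P>0$. Hence the continuous eigenphases of $U$, which start at zero, cross $2\pi\mathbb Z$ only upwards. Their sum at time $\tau$ is thus at least $2\pi N$. This sum is the integral of
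\[
\tr(-\ir U^*\dot U)=2\tr P+\tr\left((\Gamma+\Gamma^*)\frac{U-U^*}{2\ir}\right)\le2\tr P+\|\Gamma+\Gamma^*\|_1,
\]
as required.

In general, take orthogonal projections $E_j\to I$ of finite rank, converging strongly, and put $v_j=E_jv$, $\Gamma_j=E_j\Gamma E_j$. Then
\[
\dot v_j-\Gamma_jv_j=E_j(\dot v-\Gamma v)+r_j,\qquad r_j=E_j\Gamma(v-v_j)\to0\quad\text{in }L^2.
\]
Let $F_j(t)$ be the orthogonal projection onto $\{r_j(t):v\in\mathcal V\}$, whose dimension is at most $N$. Fix $\delta>0$ and set $P_j=E_jPE_j+\delta F_j+\delta E_j/\rank E_j$. By \eqref{eq:subadd},
\[
|\dot v_j-\Gamma_jv_j|^2_{P_j}\le|\dot v-\Gamma v|_P^2+\delta^{-1}|r_j|^2,
\]
and $\langle P_jv_j,v_j\rangle\ge\langle Pv_j,v_j\rangle$. So for large $j$ the hypothesis holds in $E_j\cH$, with the same $N$. As $\tr P_j\le\tr P+\delta(N+1)$, it remains to let $\delta\to0$.
\end{proof}

From now on $\cH=L^2(-1,1)$, and $\eta$ denotes both the variable and multiplication by it. For $y\in\R$ define
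\[
\sigma_y(\eta):=\frac{(1-\eta^2)^{1/4}}{\sqrt{2\pi}}\,\er^{-\ir\eta y},\qquad
Sf:=\int_\R f(y)\sigma_y\,\dr y,\qquad
T(y):=S\operatorname{sgn}(y-\cdot)\,S^*.
\]
By Plancherel's theorem $S:L^2(\R)\to\cH$ has norm at most one, and hence so does $T(y)$. We have
\[
\langle\sigma_s,\sigma_y\rangle=K(y-s),\qquad K(y):=\frac{J_1(y)}{2y}.
\]
With a prime denoting $\partial_y$,
\begin{equation}\label{eq:T}
|\sigma|=\tfrac12,\qquad T'=2\,\sigma\otimes\sigma,\qquad T\sigma=-\sigma'.
\end{equation}
The first two identities are immediate. As $T(y)=\er^{-\ir\eta y}T(0)\er^{\ir\eta y}$, it is enough to check the third at $y=0$. There
\[
T(0)\sigma_0=-S(K\operatorname{sgn})=\ir\sigma_0\int_0^\infty\frac{J_1(y)\sin\eta y}{y}\,\dr y=\ir\eta\sigma_0
\]
for $|\eta|<1$, by the Weber--Schafheitlin formula \cite[\S13.42]{Wat}.

The next lemma says that the vectors $\sigma_y$ with $y<0$ and those with $y>0$ can be separated, apart from a space of small dimension.

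\begin{lemma}\label{lem:proj}
Let $\ell\ge2$ and $0<\eps\le\frac12$. There are orthogonal projections $\Pi_-\le\Pi_+$ on $\cH$ with $\rank(\Pi_+-\Pi_-)\le C\log^2(\ell/\eps)$ such that
\[
|\Pi_-\sigma_{-y}|\le\eps,\qquad|\sigma_y-\Pi_+\sigma_y|\le\eps\qquad\text{for }0\le y\le\ell.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:proj}]
Let $S_-$ and $S_+$ be the restrictions of $S$ to $L^2(-\ell,0)$ and $L^2(0,\ell)$, and put $\eps_1=\eps^2/2$. After a reflection, $S_-^*S_+$ has the kernel $K(y+s)$, $0<y,s<\ell$. We approximate it by the standard device of dyadic Taylor expansions.

The function $K$ is entire and $|K(z)|\le\er^{|\Im z|}$. In terms of Hankel functions,
\[
K(z)=\er^{\ir z}K_1(z)+\er^{-\ir z}K_2(z),\qquad
K_1(z)=\frac{\er^{-\ir z}H^{(1)}_1(z)}{4z},\quad K_2(z)=\frac{\er^{\ir z}H^{(2)}_1(z)}{4z},
\]
where $K_1$ and $K_2$ are holomorphic and bounded for $\Re z\ge\frac12$. For $0<s<1$, replace $K(y+s)$ by the first $k$ terms of its Taylor series in $s$ at $0$. For $2^j<s<2^{j+1}$, $j\ge0$, do the same with $K_1(y+s)$ and $K_2(y+s)$ at $s=3\cdot2^{j-1}$. Cauchy's estimates, on disks of radii $2$ and $2^j$ respectively, bound all errors by $C2^{-k}$. Taking $k$ of order $\log(\ell/\eps)$, we obtain an operator $F$ with
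\[
\|S_-^*S_+-F\|\le\eps_1^2,\qquad\rank F\le Ck\log\ell\le C\log^2(\ell/\eps).
\]

Let $\Pi_+$ be the spectral projection of $S_+S_+^*$ for $(\eps_1^2,\infty)$. Then $\|(I-\Pi_+)S_+\|\le\eps_1$, and $\Pi_+=S_+X$ with $\|X\|\le1/\eps_1$. Let $\Pi_-$ be the projection onto $\operatorname{ran}\Pi_+\cap\ker FX$. Then
\[
\rank(\Pi_+-\Pi_-)\le\rank F,\qquad\|S_-^*\Pi_-\|=\|(S_-^*S_+-F)X\Pi_-\|\le\eps_1.
\]
Thus for a unit vector $z$, both $\langle z,\Pi_-\sigma_{-y}\rangle$ and $\langle z,(I-\Pi_+)\sigma_y\rangle$ have norm at most $\eps_1$ in $L^2(0,\ell)$. They are $1$-Lipschitz and bounded by $\frac12$, so the maximum modulus $\mu$ of either satisfies $\mu^3/3\le\eps_1^2$. Hence $\mu\le\eps$.
\end{proof}

We use coordinates $(t,y)$ in the plane, with a dot denoting $\partial_t$. Consider a smooth potential $(\varphi,0)$ with $B:=\varphi'\ge0$, and write $Du=\dot u-\ir\varphi u$. Let $\Omega$ be a simple polygon or a bounded convex domain. A \emph{chord} is a component $\{t\}\times(a,b)$ of a vertical section of $\Omega$. For a given chord, $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(a,b)$, integrals without limits are over $(a,b)$, and
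\[
\ell:=b-a,\qquad m:=\int B\,\dr y,\qquad[f]:=f(b)-f(a),\qquad f^\circ:=\tfrac12\bigl(f(a)+f(b)\bigr).
\]
Set
\[
M:=\tfrac12[T]=\int\sigma\otimes\sigma\,\dr y,\qquad\text{so that}\quad0\le M\le I,\quad\tr M=\frac\ell4.
\]
For $u\in C_0^\infty(\Omega)$, restricted to the chord, define
\[
v:=\int u\sigma\,\dr y,\qquad
g(y):=\frac12\int\operatorname{sgn}(y-s)\,u(s)\sigma_s\,\dr s,\qquad
u^\sharp:=u'+2\langle g,\sigma\rangle.
\]
Thus $g'=u\sigma$ and $g(b)=-g(a)=v/2$. Functions on the chord are extended by zero when $S$ is applied. By \eqref{eq:T},
\[
(Tg)'=2\langle g,\sigma\rangle\sigma-u\sigma',\qquad
\langle Tg,g\rangle'=2|\langle g,\sigma\rangle|^2-2\Re\langle u\sigma',g\rangle.
\]
Integrate these identities, and integrate by parts in the terms containing $\sigma'$. Since $u$ vanishes at both ends and $|\sigma|^2=\frac14$, we get
\begin{equation}\label{eq:sharp}
Su^\sharp=T^\circ v,\qquad\|u^\sharp\|^2=\|u'\|^2-\|u\|^2+\langle Mv,v\rangle.
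\end{equation}

The following inequality is the main ingredient of both positive results.

\begin{prop}\label{prop:chord}
Let $0<\kappa\le1$ and $0<\eps\le1$. To each chord one can assign, measurably, operators $P_1\ge0$ and $Q=Q^*$ with
\begin{equation}\label{eq:P1}
\tr P_1\le\frac{Cm}\kappa\log^2\frac{2+\ell}\eps,\qquad\|Q-\varphi(t,a)I\|\le\kappa+m,
\end{equation}
such that, with $P=M+P_1$, every $u\in C_0^\infty(\Omega)$ satisfies on almost every chord
\begin{equation}\label{eq:chord}
\begin{split}
|\dot v-\ir Qv|_P^2-\langle Pv,v\rangle&+(1-\kappa^2)\|u^\sharp\|^2+2\kappa\Im(\dot u,u^\sharp)\\
&\le\|Du\|^2+\|u'\|^2-\|u\|^2+2\eps m\|u\|^2.
\end{split}
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:chord}]
Let $\ell_*$ be the least power of two with $\ell_*\ge2+\ell$. Take $\Pi_\pm$ from Lemma \ref{lem:proj} with parameters $\ell_*$ and $\eps/\ell_*$, and put $\Pi_\pm(s)=\er^{-\ir\eta s}\Pi_\pm\er^{\ir\eta s}$. Define the self-adjoint operators
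\[
R(y):=\varphi(t,a)I+\int_a^yB(t,s)\Pi_+(s)\,\dr s+\int_y^bB(t,s)\Pi_-(s)\,\dr s.
\]
Then $R'=B(\Pi_+-\Pi_-)\ge0$; this is where the sign of the field is used. Moreover,
\[
R\sigma=\varphi\sigma+e,\qquad|e|\le\frac{\eps m}{\ell_*},\qquad\tr[R]\le Cm\log^2\frac{2+\ell}\eps.
\]
We set
\[
Q:=\kappa T^\circ+R^\circ,\qquad P_1:=\frac{[R]}{2\kappa}+\frac1{\eps m}\int e\otimes e\,\dr y,
\]
omitting the last term if $m=0$. These operators satisfy \eqref{eq:P1}.

We have $\dot v=S\dot u=S(Du)+\ir S(\varphi u)$, and
\[
S(\varphi u)=\int(Rg'-ue)\,\dr y=R^\circ v-\int R'g\,\dr y-\int ue\,\dr y.
\]
Together with the first identity in \eqref{eq:sharp}, this gives
\[
\dot v-\ir Qv=S(Du-\ir\kappa u^\sharp)-\ir\int R'g\,\dr y-\ir\int ue\,\dr y.
\]
Match the three terms on the right with the three summands of $P$. By \eqref{eq:subadd} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:step1}
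|\dot v-\ir Qv|_P^2\le\|Du-\ir\kappa u^\sharp\|^2+2\kappa\int\langle R'g,g\rangle\,\dr y+\eps m\|u\|^2.
\end{equation}
Here
\begin{equation}\label{eq:step2}
\|Du-\ir\kappa u^\sharp\|^2=\|Du\|^2+\kappa^2\|u^\sharp\|^2-2\kappa\Im(\dot u,u^\sharp)+2\kappa\Re(\varphi u,u^\sharp).
\end{equation}
Using $\varphi u\sigma=Rg'-ue$ once more, we find
\[
\Re(\varphi u,u^\sharp)=-\frac12\int B|u|^2\,\dr y+\frac14\langle[R]v,v\rangle-\int\langle R'g,g\rangle\,\dr y-2\Re\int\langle ue,g\rangle\,\dr y.
\]
The first term on the right is non-positive. Since $|g|\le\frac14\int|u|\,\dr y$, the last term is at most $\frac12\eps m\|u\|^2$. When we substitute this into \eqref{eq:step2} and then into \eqref{eq:step1}, the integrals of $\langle R'g,g\rangle$ cancel, leaving
\[
|\dot v-\ir Qv|_P^2\le\|Du\|^2+\kappa^2\|u^\sharp\|^2-2\kappa\Im(\dot u,u^\sharp)+\frac\kappa2\langle[R]v,v\rangle+2\eps m\|u\|^2.
\]
Now \eqref{eq:chord} follows from $\frac\kappa2[R]\le P_1$ and the second identity in \eqref{eq:sharp}.
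\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sc}]
\emph{Step 1: reduction to a smooth field.} Let $N=\cN_\Omega(\lambda;\bA)\ge1$. We allow $\Phi$ to be any positive upper bound for the flux; zero flux follows in the limit. The diamagnetic inequality for the heat kernel at time $\lambda^{-2}$ gives
\begin{equation}\label{eq:crude}
N\le\er W,
\end{equation}
which proves \eqref{eq:sc} if $\Phi>W$. Assume that $\Phi\le W$, and put
\[
\eps:=\frac1{100(1+W)},\qquad\delta:=4\pi\eps\Phi<\frac14.
\]
Dilate the domain so that $\lambda^2=1-2\delta$. This changes none of $N$, $W$, $\Phi$, and gives
\begin{equation}\label{eq:area}
\frac{|\Omega|}{4\pi}=\frac W{1-2\delta}\le W+4\delta W\le W+\Phi.
\end{equation}

There is an $N$-dimensional space $\mathcal U\subset C_0^\infty(\Omega\setminus Z)$ on which the magnetic Rayleigh quotient is less than $1-\delta$. Its supports lie in a simple polygon $\Omega'\Subset\Omega$. Mollifications of $\bA$ converge in $L^2$ on these supports. We may therefore assume that $\bA$ is smooth near $\overline{\Omega'}$, and that its field there is the restriction of a smooth $B\ge0$ with $\int_{\R^2}B\le2\pi\Phi$. In any Cartesian coordinates $(t,y)$, a gauge transformation in $\Omega'$ and, if necessary, complex conjugation bring the potential to the form $(\varphi,0)$ with $\varphi(t,y)=\int_0^yB(t,s)\,\dr s$.

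Write $\intch$ for the sum over the chords of $\Omega'$ with a given abscissa, followed by integration in $t$. For $u\in\mathcal U$,
\[
\intch m\|u\|^2\le2\pi\Phi\sup_t\int_\R|u|^2\,\dr y\le2\pi\Phi\iint|u|\,|Du|\le2\pi\Phi\iint|u|^2.
\]
By the choice of $\delta$, the right-hand side of \eqref{eq:chord} has a negative integral. Therefore
\begin{equation}\label{eq:neg}
\intch\Bigl(|\dot v-\ir Qv|_P^2-\langle Pv,v\rangle+(1-\kappa^2)\|u^\sharp\|^2+2\kappa\Im(\dot u,u^\sharp)\Bigr)<0,\qquad0\ne u\in\mathcal U.
\end{equation}
For the rest of this proof we take $\kappa=1$.

\smallskip
\emph{Step 2: the direction of the chords.} Let $\ell_\theta(x)$ be the length of the chord of $\Omega'$ through $x$ in the direction $\theta$. Polar coordinates centred at $x$ show that $\int_0^\pi\ell_\theta(x)^2\,\dr\theta\le4|\Omega|$. So we can choose the vertical direction in such a way that the vertices of $\Omega'$ have distinct abscissae and
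\[
\intch m\ell^2=\iint_{\Omega'}B\ell_\theta^2\le9|\Omega|\Phi\le CW\Phi.
\]
Since $\log^2((2+\ell)/\eps)\le C\log^2(2+W)+C\ell^2/(1+W)$, the bounds \eqref{eq:P1} and \eqref{eq:area} yield
\begin{equation}\label{eq:trace}
\frac1\pi\intch\tr P\le W+C\Phi\log^2(2+W).
\end{equation}
It remains to show that $N$ does not exceed the left-hand side.

\smallskip
\emph{Step 3: passage to the boundary.} Cut $\Omega'$ along the chords which end at its vertices. The pieces are trapezoids with vertical bases, some degenerating into triangles. Their adjacency graph is a tree, because $\Omega'$ is simply connected.

On each trapezoid take a unitary solution $V(t)$ of $\dot V=\ir(Q-P)V$. Proceeding along the tree, we can make these solutions agree across the cuts. Put $\tilde v=V^*v$ and $\tilde P=V^*PV$. Then $V^*(\dot v-\ir Qv)=\dot{\tilde v}-\ir\tilde P\tilde v$, and by \eqref{eq:square} the inequality \eqref{eq:neg} becomes
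\begin{equation}\label{eq:neg2}
\intch\Bigl(|\dot{\tilde v}|^2_{\tilde P}-2\Im\langle\dot{\tilde v},\tilde v\rangle+2\Im(\dot u,u^\sharp)\Bigr)<0.
\end{equation}

On each trapezoid define
\[
F:=V^*g+\tfrac12\tilde v+\mathrm{const}.
\]
The derivative $F'=uV^*\sigma$ is the same on both sides of a cut. Using the tree again, we can choose the constants, linearly in $u$, so that $F$ is continuous on $\overline{\Omega'}$. It is constant on the lower side of each trapezoid, and equals $\tilde v+\mathrm{const}$ on the upper side.

We have $\dot F=V^*(\dot g-\ir(Q-P)g)+\frac12\dot{\tilde v}$. Near the two ends of a chord, $g=\pm v/2$ and $\dot g=\pm\dot v/2$. Hence $\Re\int\langle g',(Q-P)g\rangle\,\dr y=0$ and $\int\langle g',\dot g\rangle\,\dr y=-\int\langle g,\dot u\sigma\rangle\,\dr y$. Consequently,
\[
2\Im\int\langle F',\dot F\rangle\,\dr y=\Im(\dot u,u^\sharp-u')-\Im\langle\dot{\tilde v},\tilde v\rangle.
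\]
As $u$ has compact support, $\intch\Im(\dot u,u')=0$. Stokes' theorem therefore gives
\begin{equation}\label{eq:stokes}
\oint_{\partial\Omega'}\Im\langle\dr F,F\rangle=2\Im\iint_{\Omega'}\langle F',\dot F\rangle
=\intch\Bigl(\Im(\dot u,u^\sharp)-\Im\langle\dot{\tilde v},\tilde v\rangle\Bigr).
\end{equation}

Traverse $\partial\Omega'$ anticlockwise, skipping the lower sides. Parametrise the upper sides consecutively by $s\in[0,\tau]$ with $\dr s=|\dr t|$, so that each chord is met once. Let $w(s)$ be the value of $F$ minus its initial value. Since $F$ is constant on the skipped sides, $w\in H^1_0((0,\tau);\cH)$. By \eqref{eq:square}, \eqref{eq:neg2} and \eqref{eq:stokes},
\[
\int_0^\tau\Bigl(|\partial_sw+\ir\tilde Pw|^2_{\tilde P}-\langle\tilde Pw,w\rangle\Bigr)\dr s
=\int_0^\tau\Bigl(|\partial_sw|^2_{\tilde P}+2\Im\langle\partial_sw,w\rangle\Bigr)\dr s<0
\]
for $0\ne u\in\mathcal U$. In particular, the linear map $u\mapsto w$ is injective. Lemma \ref{lem:prufer} with $\Gamma=-\ir\tilde P$ gives $N\le\pi^{-1}\intch\tr P$, and \eqref{eq:trace} completes the proof.
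\end{proof}

\section{Proof of Theorem \ref{thm:convex}}\label{sec:convex}

In a convex domain each vertical section is a single chord $(a(t),b(t))$. This lets us take $\kappa$ small and keep the term $\|u^\sharp\|^2$ in \eqref{eq:neg}. We use that term to remove a rank-one piece from $M$ on each chord. The next lemma supplies the direction to be removed.

\begin{lemma}\label{lem:zeta}
There are vectors $\zeta\in\cH$, continuously differentiable in the endpoints $a,b$ for $\ell=b-a\ge\frac12$, and an absolute constant $c_0>0$, such that
\[
|\zeta|\le1,\qquad\langle M\zeta,\zeta\rangle\ge c_0,\qquad|\dr\zeta|\le C\left(|\dr b|+|\dr(\ell^{-1})|\right),
\]
and, for all $u\in C_0^\infty(a,b)$,
\begin{equation}\label{eq:zeta}
|\langle v,\zeta\rangle|\le\|u^\sharp\|,\qquad|\langle v,M\zeta\rangle|\le\|u^\sharp\|.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:zeta}]
It suffices to treat $b=0$ and then multiply $\zeta$ by $\er^{-\ir\eta b}$. Fix a Schwartz function $\chi$ with $\chi(0)\ne0$ whose Fourier transform is compactly supported in $(-1,1)$. The function
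\[
f(y):=y\left(1+\frac y\ell\right)\chi(y)
\]
has the form $f(y)=\langle z,\sigma_y\rangle$, where $z\in\cH$ is affine in $\ell^{-1}$. Multiplying $\chi$ by a constant, we arrange that $|z|\le1$ for all $\ell\ge\frac12$. Note that $z\perp\sigma_a,\sigma_b$. Define
\[
\zeta:=T^\circ z=S\bigl((\mathbf 1_{y<-\ell}-\mathbf 1_{y>0})f\bigr).
\]
Then $|\zeta|\le1$. As $f(-\ell)=0$, the derivative of $\zeta$ with respect to $\ell^{-1}$ has norm at most $\|y^2\chi\|_{L^2(\R)}$. In particular, $\zeta$ is continuous in $\ell^{-1}\in[0,2]$.

By \eqref{eq:T}, $(T^2)'=-2(\sigma\otimes\sigma)'$, whence
\[
MT^\circ+T^\circ M=\tfrac12[T^2]=-[\sigma\otimes\sigma].
\]
Thus $M\zeta=-T^\circ Mz$. By \eqref{eq:sharp}, $\langle v,\zeta\rangle=\langle Su^\sharp,z\rangle$ and $\langle v,M\zeta\rangle=-\langle Su^\sharp,Mz\rangle$, which proves \eqref{eq:zeta}.

Finally, $T'=\ir(T\eta-\eta T)$, so that
\[
\ir(T^\circ\eta-\eta T^\circ)=\sigma_a\otimes\sigma_a+\sigma_b\otimes\sigma_b.
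\]
Applying this to $z$ gives $T^\circ\eta z=\eta\zeta$. Evaluating its quadratic form at $\eta z$ then gives
\[
|\chi(0)|^2=|f'(0)|^2=|\langle\eta z,\sigma_b\rangle|^2\le2\,|\eta\zeta|\,|\eta^2z|\le2|\zeta|.
\]
Hence $\zeta\ne0$ for all $\ell^{-1}\in[0,2]$, and the entire function $y\mapsto\langle\zeta,\sigma_y\rangle$ is not identically zero. By compactness,
\[
\langle M\zeta,\zeta\rangle\ge\int_{-1/2}^0|\langle\zeta,\sigma_y\rangle|^2\,\dr y\ge c_0>0.\qedhere
\]
\end{proof}

Moving $\zeta$ has a cost, so we need a long part of the boundary which is nearly horizontal.

\begin{lemma}\label{lem:geom}
Let $0<\theta\le\frac12$, and let $\Omega$ be a bounded convex domain with minimal width $d\ge\pi$ and perimeter $L\ge96\,\theta^{-2}$. After a rotation, there is a compact interval $J$ inside the projection of $\Omega$ onto the $t$-axis such that
\[
|J|\ge\frac{\theta L}{16},\qquad\ell\ge\frac12\ \text{ on }J,\qquad\int_J|\dot b|\,\dr t\le2\theta|J|.
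\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:geom}]
By Blaschke's inequality the inradius of $\Omega$ is at least $d/3$. Hence, in any coordinates, the concave function $\ell(t)$ has maximum at least $2d/3>2$.

If $d\le\theta L/8$, place $\Omega$ in a horizontal strip of width $d$. Its projection has length at least $L/2-d\ge L/4$; let $J$ be the middle half. By concavity $\ell\ge\frac12$ on $J$, and $\int_J|\dot b|\,\dr t\le2d\le2\theta|J|$.

If $d>\theta L/8$, divide $\partial\Omega$ into at most $7/\theta$ arcs, on each of which the normal turns by at most $\theta$. One of them has length at least $\theta L/7$. Rotate it into the upper boundary, so that its slope is at most $\tan(\theta/2)\le\theta$ in absolute value. Its projection has length at least $\theta L/8$; let $J$ be the middle half. The projection of $\Omega$ has length at most $L/2$, so on $J$ concavity gives $\ell\ge\frac{2d}3\cdot\frac\theta{16}\ge\frac{\theta^2L}{192}\ge\frac12$.
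\end{proof}

\begin{proof}[Proof of \eqref{eq:twoterm}]
Since $\lambda^2\ge\lambda_1(\Omega,\bA)\ge\lambda_1(\Omega,0)$, the minimal width of $\Omega$ is at least $\pi/\lambda$, and its inradius $\rho$ is at least $1/\lambda$. From $|\Omega|\ge\frac12\rho|\partial\Omega|$ we get $|\partial\Omega|\lambda\le8\pi W$. So \eqref{eq:crude} proves \eqref{eq:twoterm} when $\Phi>W$.

Let $\Phi\le W$, and carry out Step 1 of the proof of Theorem \ref{thm:sc}. After the dilation $\Omega$ has minimal width at least $\pi$, and its perimeter $L$ satisfies $|\partial\Omega|\lambda\le L\le CW$. Let $\kappa=\theta\le\frac12$ be an absolute constant, fixed below. If $L<96\,\theta^{-2}$, then \eqref{eq:twoterm} follows from Theorem \ref{thm:sc}. Otherwise, take the coordinates and the interval $J$ of Lemma \ref{lem:geom}.

The derivation of \eqref{eq:neg} applies equally to the chords of $\Omega$. Their lengths are at most $L$, so
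\begin{equation}\label{eq:trP1}
\int_\R\tr P_1\,\dr t\le C\kappa^{-1}\Phi\log^2(2+W).
\end{equation}
There is only one chord for each $t$, and on it
\[
u^\sharp=u'+(K\operatorname{sgn})*u.
\]
The operator on the right is skew-symmetric and independent of $t$. Therefore $2\ir\Im(\dot u,u^\sharp)=\partial_t(u,u^\sharp)$, and the last term in \eqref{eq:neg} integrates to zero. We are left with
\begin{equation}\label{eq:neg3}
\int_\R\Bigl(|\dot v-\ir Qv|_P^2-\langle Pv,v\rangle+\tfrac12\|u^\sharp\|^2\Bigr)\dr t<0,\qquad0\ne u\in\mathcal U.
\end{equation}

Put $\gamma(t)=\frac18\min\{1,\operatorname{dist}(t,\R\setminus J)\}$. With $\zeta$ from Lemma \ref{lem:zeta}, define
\[
G:=I-\gamma\,\zeta\otimes\zeta,\qquad w:=Gv,\qquad
\Gamma:=(\dot G+\ir GQ)G^{-1},\qquad\hat P:=GPG+G^{-1}P_1G^{-1},
\]
where $G=I$ outside $J$. Then $\dot w-\Gamma w=G(\dot v-\ir Qv)$, so that
\[
|\dot w-\Gamma w|_{\hat P}\le|\dot v-\ir Qv|_P.
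\]
Next, $G^2=I-\gamma_1\zeta\otimes\zeta$ with $\gamma\le\gamma_1\le2\gamma\le\frac14$. By \eqref{eq:zeta},
\[
\langle GMGw,w\rangle=\langle MG^2v,G^2v\rangle
\ge\langle Mv,v\rangle-2\gamma_1|\langle v,\zeta\rangle|\,|\langle v,M\zeta\rangle|
\ge\langle Mv,v\rangle-\tfrac12\|u^\sharp\|^2.
\]
Hence $\langle\hat Pw,w\rangle\ge\langle Pv,v\rangle-\frac12\|u^\sharp\|^2$. In view of \eqref{eq:neg3}, Lemma \ref{lem:prufer} applies to $\hat P$, $\Gamma$ and the $N$-dimensional space of functions $w$.

We estimate the two quantities in that lemma. First,
\[
\tr\hat P\le\frac\ell4-c_0\gamma+3\tr P_1.
\]
Secondly,
\[
G(\Gamma+\Gamma^*)G=G\dot G+\dot GG+\ir(G^2Q-QG^2).
\]
Multiples of the identity in $Q$ do not contribute here, so \eqref{eq:P1} gives
\[
\|\Gamma+\Gamma^*\|_1\le C\bigl(|\dot\gamma|+\gamma(|\dot\zeta|+\kappa+m)\bigr).
\]
Since $\ell$ is concave and $\ell\ge\frac12$ on $J$, the total variation of $\ell^{-1}$ on $J$ is at most $4$. Thus $\int_J|\dot\zeta|\,\dr t\le C(1+\theta|J|)$. Collecting these bounds, and using \eqref{eq:area} and \eqref{eq:trP1}, we obtain
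\[
N\le W-\frac{c_0}{8\pi}|J|+C_1\theta|J|+C+C\theta^{-1}\Phi\log^2(2+W),
\]
with $C_1$ independent of $\theta$. Fix $\theta$ so that $C_1\theta\le c_0/(16\pi)$. As $|J|\ge\theta L/16$, this is \eqref{eq:twoterm}.
\end{proof}

\begin{proof}[Proof of {\rm(i)} and {\rm(ii)}]
Suppose that \eqref{eq:polya} fails for an index $n$. Put $\lambda^2=4\pi n/|\Omega|$ and $x=|\partial\Omega|\lambda$. Then $\cN_\Omega(\lambda;\bA)\ge n=W$ and $x^2=4\pi n|\partial\Omega|^2/|\Omega|\ge W$. By \eqref{eq:twoterm},
\[
cx\le C+C\Phi\log^2(2+x^2),
\]
and hence $x\le C(1+\Phi\log^2(2+\Phi))$. This proves (ii).

If (i) were false, there would be convex domains $\Omega_j$, admissible potentials $\bA_j$ with fluxes $\Phi_j\to0$, and indices $n_j$ such that
\[
|\Omega_j|=4\pi n_j,\qquad\lambda_{n_j}(\Omega_j,\bA_j)\le1.
\]
By (ii), the perimeters of the $\Omega_j$ are bounded, and hence so are the $n_j$. After translations and passing to a subsequence, $n_j=n$ and $\Omega_j$ converges in the Hausdorff metric to a convex domain $\Omega$ of area $4\pi n$. Dilating by factors which tend to one, we may assume that $\Omega_j\subset\Omega$.

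Mollify and change the gauge as in Step 1 of the proof of Theorem \ref{thm:sc}. We may then assume that
\[
\bA_j=\frac1{2\pi}\int_{\R^2}\bA_p\,B_j(p)\,\dr p
\]
with smooth compactly supported $B_j\ge0$ of mass at most $2\pi\Phi_j$, and that the Rayleigh quotient is at most $1+o(1)$ on the span of some orthonormal functions $u_{j,1},\dots,u_{j,n}\in C_0^\infty(\Omega)$.

Now $\bA_j\to0$ in $L^{3/2}(\Omega)$. By the diamagnetic inequality the $|u_{j,k}|$ are bounded in $H^1_0(\Omega)$, and so in $L^{12}(\Omega)$. Thus $\bA_ju_{j,k}\to0$ in $L^{4/3}$, and the $u_{j,k}$ are bounded in $W^{1,4/3}(\R^2)$. Along a subsequence they converge in $L^2$ to orthonormal functions $u_k$ supported in $\overline\Omega$, and $(\nabla-\ir\bA_j)u_{j,k}$ converges weakly in $L^2$ to $\nabla u_k$. Hence $u_k\in H^1_0(\Omega)$, and
\[
\lambda_n(\Omega,0)\le1=\frac{4\pi n}{|\Omega|}.
\]
This contradicts the strict inequality of \cite[Theorem 1.1]{TW1} recalled in \S\ref{sec:intro}.
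\end{proof}

\section{Proof of Theorem \ref{thm:neg}}\label{sec:neg}

\begin{proof}[Proof of {\rm(i)}]
Let $B=2\Phi$ be the strength of the field, and put
\[
\Delta(E):=\cN_{\mathbb D}(\sqrt E;\bA)-\frac E4.
\]
We compare the mean value of $\Delta$ with its jumps at the Landau levels $E_k=(2k+1)B$.

The diagonal of the magnetic heat kernel on $\R^2$ at time $s$ is $B/(4\pi\sinh Bs)$. By the Feynman--Kac--It\^o formula, the Dirichlet condition changes it by no more than it changes the non-magnetic kernel, cf.\ \cite{HS}. The latter change has integral at most $Cs^{-1/2}$ over $\mathbb D$. Therefore
\begin{equation}\label{eq:heat}
s\int_0^\infty\er^{-sE}\Delta(E)\,\dr E=\sum_n\er^{-s\lambda_n(\mathbb D,\bA)}-\frac1{4s}\ge-C\left(B^2s+s^{-1/2}\right).
\end{equation}

The operator on $\R^2$ equals $B(2\mathsf a^*\mathsf a+1)$, and $x_1+\ir x_2=\sqrt{2/B}\,(\mathsf a+\mathsf b^*)$, where $\mathsf a,\mathsf b$ are the annihilation operators of two independent oscillators. Let $q=\lfloor B/400\rfloor$ and $k<q$. Consider the $(q+1)$-dimensional space on which $\mathsf a^*\mathsf a=k$ and $\mathsf b^*\mathsf b\le q$. Every unit vector $\psi$ in it satisfies
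\[
\bigl\||x|^q\psi\bigr\|_{L^2(\R^2)}\le\left(\sqrt{2/B}\cdot2\sqrt{2q}\right)^q\le5^{-q}.
\]
The same bound, with an extra factor $CB$, holds for its magnetic gradient. So both are exponentially small in $L^2(\{|x|>\frac12\})$. Multiplying by a fixed cutoff function, we find that for large $B$ at least $B/400$ Dirichlet eigenvalues lie in $[E_k-1,E_k+1]$.

Fix constants $\Lambda\ge1000$ and $\delta\in(0,1)$, and put $s=\Lambda B^{-2}$ and $E_*=\delta B^2/\log^2B$. Suppose that $\Delta\le0$ on $[E_*,\infty)$. For large $B$, each $E_k\in[2E_*,1/s]$ is then preceded by an interval of length $B/400$ on which $\Delta\le-B/1000$. So the range $E\ge E_*$ contributes at most $-c_1B$ to the left-hand side of \eqref{eq:heat}, with an absolute constant $c_1>0$. By Theorem \ref{thm:sc}, the range $E<E_*$ contributes at most $sE_*\cdot CB\log^2B=C\Lambda\delta B$. Hence
\[
c_1B\le C\left(\Lambda\delta B+\Lambda+\Lambda^{-1/2}B\right).
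\]
This is false for all large $B$ if we choose first $\Lambda$ large and then $\delta$ small.

Consequently $\Delta(E)>0$ for some $E\ge E_*$. The index $n=\cN_{\mathbb D}(\sqrt E;\bA)$ then satisfies $n>E_*/4$ and $\lambda_n(\mathbb D,\bA)\le E<4n$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
We use a chain of nearly disjoint disks, a configuration familiar from the maximisation of Neumann eigenvalues \cite{GNP}. Let $j'_{\nu,1}$ be the first positive zero of $J'_\nu$. We have
\[
j'_{1/2,1}=1.1655\ldots,\qquad j'_{1,1}=1.8411\ldots,
\]
the former being the first positive root of $\tan x=2x$.

Take a disk of radius $j'_{1/2,1}$ centred at $p$. Its lowest magnetic Neumann eigenvalue for the potential $\frac12\bA_p$ is $1$, see \cite[\S1]{FLPS2}. Add $n$ disks of radius $j'_{1,1}$. On each of them the potential is a gradient, so the first two eigenvalues are $0$ and $1$. The disjoint union thus has $\lambda^{\mathrm N}_{n+1}=1$, and its area exceeds
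\[
\pi(1.35+3.38\,n)>4\pi n\qquad\text{for }n=1,2.
\]

Arrange the disks in a row, with neighbours overlapping to a small depth $h$. Their union $\Omega_h$ is a simply connected Lipschitz domain. Cutting it along the common chords can only lower the Neumann eigenvalues. Each resulting piece is the image of the corresponding disk under a radial bi-Lipschitz map, which is the identity near the centre and whose differential tends uniformly to the identity as $h\to0$. The pull-back of the potential is a closed form with the same periods, and hence is gauge equivalent to the original one. By the min--max principle,
\[
\liminf_{h\to0}\lambda^{\mathrm N}_{n+1}\left(\Omega_h,\tfrac12\bA_p\right)\ge1.
\]
Since the areas converge, $\Omega_h$ has the required property for small $h$.
\end{proof}

\end{document}
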